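\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title{\bf The sharp coupling threshold for normalized solutions of a Sobolev critical Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive solutions with prescribed norms $\|u\|_2=a$, $\|v\|_2=b$ of
\[
-\Delta u+\la_1u=\om_1u^{p-1}+\tfrac{\al\nu}{2^*}u^{\al-1}v^\beta,\qquad
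-\Delta v+\la_2v=\om_2v^{q-1}+\tfrac{\beta\nu}{2^*}u^\al v^{\beta-1}\quad\text{in }\R^N,
\]
where $N\ge3$, $\om_1,\om_2>0$, $2<p,q<2+4/N$, $\al,\beta>1$ and $\al+\beta=2^*$. Two solutions were known to exist for small $\nu>0$. We ask for the full range of $\nu$.

(1) For $N=3$ and $2\le\al,\beta\le4$ we determine it. There is $\nu^*\in(0,\infty)$ such that there are at least two positive solutions for $0<\nu<\nu^*$, at least one for $\nu=\nu^*$, and none for $\nu>\nu^*$.

(2) In every dimension, there are two solutions for any given $\nu$ and $a$ once $b$ is small, and there is no radially decreasing solution for given $a,b$ once $\nu$ is large.

(3) If $\beta<2$, which is always the case for $N\ge6$, then for fixed $a$ and $b\le a$ both the multiplicity threshold and the nonexistence threshold are of order $b^{-\beta}$.

The main tool for (1) is a comparison principle which is compatible with the mass constraints.
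\end{abstract}

\section{Introduction and statement of results}

Binary Bose--Einstein condensates and pairs of incoherent optical beams are modelled by systems of the form
\begin{equation}
\left\{\begin{aligned}
-i\partial_t\Phi_1&=\Delta\Phi_1+\om_1|\Phi_1|^{p-2}\Phi_1+\tfrac{\al\nu}{\al+\beta}|\Phi_1|^{\al-2}|\Phi_2|^\beta\Phi_1,\\
-i\partial_t\Phi_2&=\Delta\Phi_2+\om_2|\Phi_2|^{q-2}\Phi_2+\tfrac{\beta\nu}{\al+\beta}|\Phi_1|^{\al}|\Phi_2|^{\beta-2}\Phi_2.
\end{aligned}\right.
\end{equation}
We consider focusing self-interactions, $\om_1,\om_2>0$, and attractive coupling, $\nu>0$. The evolution preserves the $L^2$-norm of each component, so it is natural to prescribe these norms when looking for solitary waves $(e^{i\la_1t}u,e^{i\la_2t}v)$. For positive profiles and Sobolev critical coupling this gives
\begin{equation}\label{main}
\left\{\begin{aligned}
&-\Delta u+\la_1u=f_1(u,v):=\om_1u^{p-1}+\tfrac{\al\nu}{2^*}u^{\al-1}v^\beta&&\text{in }\R^N,\\
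&-\Delta v+\la_2v=f_2(u,v):=\om_2v^{q-1}+\tfrac{\beta\nu}{2^*}u^{\al}v^{\beta-1}&&\text{in }\R^N,\\
&\|u\|_2=a,\quad\|v\|_2=b.
\end{aligned}\right.
\end{equation}
A \emph{positive solution} is a pair of positive functions in $H^1(\R^N)$ satisfying \eqref{main} for some $\la_1,\la_2\in\R$. Throughout the paper we assume
\begin{equation}\label{H}
N\ge3,\quad a,b,\om_1,\om_2>0,\quad 2<p,q<2+\tfrac4N,\quad \al,\beta>1,\quad\al+\beta=2^*:=\tfrac{2N}{N-2}.
\end{equation}

The scalar model is $-\Delta u+\la u=\mu u^{q-1}+u^{2^*-1}$ with prescribed mass. For small $\mu$, Soave \cite{So} found a local minimizer, and Jeanjean and Le \cite{JL} and Wei and Wu \cite{WW1} found a second solution. Wei and Wu \cite{WW2} also proved nonexistence for large $\mu$, leaving a gap between the two ranges. For systems, multiplicity goes back to Gou and Jeanjean \cite{GJ} in the Sobolev subcritical case. Critical self-interactions are treated in \cite{BLZ,ZZZ}. For \eqref{main}, the known results are due to Li, Liu and Zou and to Guo, He, Shuai and Zhong.

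\begin{thmA}
{\rm(1) \cite[Theorem 1.2]{LLZ}} Let $p=q$ and $\om_1=\om_2=1$, with $p<2+\frac2{N-2}$ if $N\ge5$, and put $\ga_p=\frac{N(p-2)}{2p}$. There is an explicit $C_0>0$ such that \eqref{main} has two positive solutions, a local minimizer and a mountain pass solution, whenever
\begin{equation}\label{old}
0<\nu^{\frac{2-p\ga_p}{2^*-2}}<C_0\big(a^{p(1-\ga_p)}+b^{p(1-\ga_p)}\big)^{-1}.
\end{equation}
{\rm(2) \cite{GHSZ}} Two such solutions exist under \eqref{H} alone, if $\nu>0$ is sufficiently small.
\end{thmA}

In both papers the smallness of $\nu$ provides the local minimum geometry of the constrained energy. Neither says what happens for larger $\nu$. The best one can hope for is a single threshold separating multiplicity from nonexistence, as in the concave--convex problem of Ambrosetti, Brezis and Cerami \cite{ABC}.

\subsection{The exact threshold for $N=3$}

\begin{theorem}\label{thm1}
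Let $N=3$ and $2\le\al,\beta\le4$. There is $\nu^*=\nu^*(a,b)\in(0,\infty)$ such that
\begin{itemize}
\item[(1)] for $0<\nu<\nu^*$, system \eqref{main} has at least two positive solutions, which are not translates of each other;
\item[(2)] for $\nu=\nu^*$, it has at least one positive solution;
\item[(3)] for $\nu>\nu^*$, it has no positive solution.
\end{itemize}
Moreover, $\nu^*$ is nonincreasing in $a$ and in $b$.
\end{theorem}

The difficulty is to show that a solution at one value of $\nu$ forces solutions at all smaller values. In \cite{ABC} this comes from sub- and supersolutions. That method is not available here, since two positive functions with the same mass must cross. We order radial pairs by concentration instead:
\begin{equation}\label{order}
(u,v)\preceq(\bar u,\bar v)\quad\Longleftrightarrow\quad \bar u/u\ \text{ and }\ \bar v/v\ \text{ are nonincreasing in }|x|.
\end{equation}
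We prove a strong comparison principle for this order (Proposition \ref{comp}). It makes every solution, stable or not, a barrier for smaller couplings. Its proof rests on a functional inequality for solutions in $\R^3$ (Lemma \ref{key}), obtained by adapting the mass transport arguments of \cite{CE,CNV}.

The solutions themselves come from the fixed point index, which was applied to normalized problems in \cite{BZZ,JZZ}. We use it with the masses fixed and $\nu$ as the parameter. This requires a priori bounds in spite of the critical exponent, and we prove these in all dimensions.

\subsection{General dimensions and exponents}

Let $\Sigma(\nu)$ be the set of positive solutions whose components are radial and nonincreasing. Define
\[
\underline\nu(a,b):=\sup\{\nu':\#\Sigma(\nu)\ge2\text{ for all }0<\nu<\nu'\},\qquad
\overline\nu(a,b):=\sup\{\nu:\Sigma(\nu)\ne\emptyset\}.
\]
With the constants $C_p,C_q,\mathcal S_{\al,\beta}$ of \eqref{GN} below, put
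\begin{equation}\label{nu0}
g(t):=t^{-2^*}\big(t^2-\ga_p\om_1C_pa^{p(1-\ga_p)}t^{p\ga_p}-\ga_q\om_2C_qb^{q(1-\ga_q)}t^{q\ga_q}\big),\qquad
\nu_0:=\mathcal S_{\al,\beta}^{2^*/2}\max_{t>0}g(t).
\end{equation}

\begin{theorem}\label{thm2}
Under \eqref{H} the following hold.
\begin{itemize}
\item[(1)] $0<\nu_0<\underline\nu\le\overline\nu<\infty$, and $\Sigma(\overline\nu)\neq\emptyset$.
\item[(2)] For fixed $a$, $\underline\nu(a,b)\to\infty$ as $b\to0$.
\end{itemize}
\end{theorem}

Computing the maximum in \eqref{nu0} shows that \eqref{old} implies $\nu<\nu_0$. However, $\nu_0$ stays bounded as $b\to0$, so by (2) conditions of this type do not even give the right order of magnitude. The next theorem finds that order when $\beta<2$.

\begin{theorem}\label{thm3}
Let $\beta<2$ and fix $a>0$. There are $c,C>0$ such that
\[
c\,b^{-\beta}\le\underline\nu(a,b)\le\overline\nu(a,b)\le C\,b^{-\beta}\qquad\text{for all }0<b\le a.
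\]
\end{theorem}

\begin{remark}\rm
Let $p=q$. The scaling $(u,v)\mapsto t^{2/(p-2)}(u,v)(t\,\cdot)$ shows that $\nu_0,\underline\nu,\overline\nu$ are homogeneous of degree $-\varkappa$ in $(a,b)$, where $\varkappa=2(2^*-p)/(2-p\ga_p)$. Hence, for $\beta<2$ and $b\le a$, both $\underline\nu$ and $\overline\nu$ are comparable to $a^{-\varkappa}(a/b)^\beta$, whereas \eqref{old} requires $\nu\le Ca^{-\varkappa}$. For $N\ge6$ we always have $\al,\beta<2$. Exchanging the components if necessary, we then obtain the optimal range of $\nu$ for all masses, up to a constant factor independent of the masses.
\end{remark}

\begin{remark}\rm
We do not know whether $\underline\nu=\overline\nu$ when $N\ge4$, or when $N=3$ and $\min\{\al,\beta\}<2$. In these cases our nonexistence statements concern only radially nonincreasing solutions. Also, unlike Theorem A, our results give no variational characterization of the two solutions.
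\end{remark}

\subsection{Notations}

We write $r=|x|$, $B_r$ for the ball centred at $0$, and $B_\infty=\R^N$. We put $\delta=\frac{N-2}2$ and $\ga_s=\frac{N(s-2)}{2s}$, so that $p\ga_p,q\ga_q<2$ and $N-\delta s=s(1-\ga_s)$. Let $K(u,v)=\|\nabla u\|_2^2+\|\nabla v\|_2^2$ and $F=\frac{\om_1}pu^p+\frac{\om_2}qv^q+\frac\nu{2^*}u^\al v^\beta$, so that $\nabla F=(f_1,f_2)$. The constants $C_s$ and $\mathcal S_{\al,\beta}$ are the optimal ones in
\begin{equation}\label{GN}
\|u\|_s^s\le C_s\|u\|_2^{s(1-\ga_s)}\|\nabla u\|_2^{s\ga_s},\qquad
\int|u|^\al|v|^\beta\le\mathcal S_{\al,\beta}^{-2^*/2}K(u,v)^{2^*/2}.
\end{equation}
$X$ is the space of pairs of radial functions in $C_0(\R^N)\cap L^2(\R^N)$, normed by $\|\cdot\|_\infty+\|\cdot\|_2$. By elliptic regularity, positive solutions are bounded, classical and vanish at infinity.

We also allow $\nu=0$. By the Pohozaev identity, Kwong's uniqueness theorem \cite{Kw} and scaling, $\Sigma(0)=\{(u_a,v_b)\}$. Here $u_a=(\la/\om_1)^{1/(p-2)}Q_p(\sqrt\la\,\cdot)$, where $Q_p$ is the positive radial solution of $-\Delta Q+Q=Q^{p-1}$, and $\la=\la(a)$ increases continuously from $0$ to $\infty$ with $a$. The function $v_b$ is analogous.

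\subsection{Structure of the paper}

Section \ref{S2} contains the a priori estimates. In Section \ref{S3} we derive a multiplicity criterion and prove Theorems \ref{thm2} and \ref{thm3}. Section \ref{S4} is devoted to the comparison principle and to Theorem \ref{thm1}.

\section{A priori estimates and compactness}\label{S2}

For $2\le R\le\infty$ and $\nu\ge0$, let $\Sigma_R(\nu)$ be the set of positive, radial, nonincreasing solutions in $H_0^1(B_R)^2$ of \eqref{main} posed in $B_R$, extended by zero. In the next three lemmas $(u,v)\in\Sigma_R(\nu)$ and $a,b\le a_*$. Unless stated otherwise, constants depend only on $a_*,\om_1,\om_2$ and the exponents. Every statement about $u$ has a counterpart for $v$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(1)] For $0<r<R$ we have $u(r)\le Car^{-N/2}$ and $\om_1u(r)^{p-2}\le\la_1+Cr^{-2}$. In particular $\la_1\ge-CR^{-2}$, and $\la_1\ge0$ if $R=\infty$.
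\item[(2)] $f_1\le C(\la_1^++r^{-2})u$ for $0<r\le R/2$.
\item[(3)] The function
$\mathcal H(r)=r^N\big[\frac12(u'^2+v'^2-\la_1u^2-\la_2v^2)+F\big]+\delta r^{N-1}(uu'+vv')$
satisfies
\begin{equation}\label{Hprime}
\mathcal H'=r^{N-1}\big[(1-\ga_p)\om_1u^p+(1-\ga_q)\om_2v^q-\la_1u^2-\la_2v^2\big].
\end{equation}
Consequently, with equality if $R=\infty$,
\begin{equation}\label{poh}
\la_1a^2+\la_2b^2\le(1-\ga_p)\om_1\|u\|_p^p+(1-\ga_q)\om_2\|v\|_q^q.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(1) The first bound follows from monotonicity. For the second, test the equation with the first Dirichlet eigenfunction of $B_r$.

(2) Let $\ell=(\la_1^++r^{-2})^{-1/2}\le r$ and $|x_0|=r-\ell$. Since $f_1$ is nonincreasing in $r$,
\[
-\Delta u+\ell^{-2}u\ge f_1(r)\mathbf 1_{B_\ell(x_0)}\quad\text{in }B_{2\ell}(x_0)\subset B_R.
\]
By comparison and scaling, $u\ge c\ell^2f_1(r)$ on $\partial B_\ell(x_0)$. This sphere meets $\partial B_r$.

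(3) Identity \eqref{Hprime} is a direct computation. If $R<\infty$, then $\mathcal H(R)\ge0$. If $R=\infty$, then $\mathcal H/r$ is integrable at infinity, so $\mathcal H\to0$ along a sequence.
\end{proof}

The next lemma prevents loss of mass at infinity. It needs no positive lower bound on the multipliers.

\begin{lemma}\label{tight}
We have $u',v'<0$ on $(0,R)$. For each $\e>0$ there is $s>0$, independent of $\nu$, $R$ and the solution, such that $\int_{|x|>s}(u^2+v^2)\le\e$.
\end{lemma}

\begin{proof}
The functions $\varphi=-u'\ge0$ and $\psi=-v'\ge0$ satisfy
\[
-\Delta\varphi+\big(\tfrac{N-1}{r^2}+\la_1\big)\varphi=F_{uu}\varphi+F_{uv}\psi
\]
and the analogous equation for $\psi$. Since $F_{uv}\ge0$, both are positive on $(0,R)$ by the strong maximum principle. Let $\eta$ be Lipschitz with compact support in $B_R\setminus\{0\}$. Testing \eqref{main} with $\eta^2u$ gives
\begin{equation}\label{loc}
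\int|\nabla(\eta u)|^2+\la_1\eta^2u^2=\int|\nabla\eta|^2u^2+\eta^2uf_1.
\end{equation}
We apply Picone's inequality $\int|\nabla(\eta u)|^2\ge\int\eta^2u^2(-\Delta\varphi)/\varphi$, and the same for $v$ and $\psi$. Adding, and using \eqref{loc} and $u^2\psi/\varphi+v^2\varphi/\psi\ge2uv$, we get
\[
\int\big(|\nabla\eta|^2+\tfrac{N-1}{r^2}\eta^2\big)(u^2+v^2)\ge\int\eta^2\big[(p-2)\om_1u^p+(q-2)\om_2v^q+(2^*-2)\nu u^\al v^\beta\big].
\]
By cutting off near $\partial B_R$, where $u,v=O(R-r)$, or at infinity, this extends to $\eta$ with $\eta=0$ on $B_s$, $\eta=1$ outside $B_{2s}$ and $|\nabla\eta|\le1/s$. Hence $\int\eta^2uf_1\le Cs^{-2}$, and \eqref{loc} yields
\[
\la_1\int_{|x|>2s}u^2\le Cs^{-2}\qquad\text{for all }s>0.
\]
Let $\ell=(\la_1^+)^{-1/2}\in(0,\infty]$ and $A\ge1$. Then $\int_{|x|>A\ell}u^2\le CA^{-2}$. For $r\le A\ell$, Lemma \ref{basic}(1) gives $u\le C_Ar^{-2/(p-2)}$. This function is square integrable at infinity because $p<2+4/N$. Now choose first $A$ and then $s$ large.
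\end{proof}

Since $u$ is nonincreasing, Lemma \ref{tight} gives a constant $c>0$, depending also on $a$, such that
\begin{equation}\label{low}
\int_{B_{r}}u^2\le a^2/4\quad\Longrightarrow\quad u(r)\ge c.
\end{equation}
By Lemma \ref{basic}(1) we can fix $\rho_0\in(0,1]$ such that $\om_1u^{p-2}-\la_1$ and $\om_2v^{q-2}-\la_2$ are at most $\frac12\delta^2r^{-2}$ for $r\le\rho_0$. Put
\[
\rho:=\min\{\rho_0,(\la_1^+)^{-1/2},(\la_2^+)^{-1/2}\}.
\]

\begin{lemma}\label{inner}
Let $\nu\ge\nu_*>0$. With $C$ depending also on $\nu_*$, we have for $0<r\le\rho$
\[
\nu\min\{u,v\}^{2^*-2}\le Cr^{-2},\qquad u\le C(1+a/\rho)r^{-\delta}.
\]
Moreover $\|u\|_p^p\le C(1+a^p\rho^{-p\ga_p})$.
\end{lemma}

\begin{proof}
Let $m=\min\{u,v\}$ and $r\le\rho$. Lemma \ref{basic}(2), applied to both components, gives $\nu u^\al v^\beta\le Cm^2r^{-2}$. This implies the first inequality, and then $\nu u^{\al-1}v^\beta\le Cmr^{-2}\le Cr^{-\delta-2}$. Therefore
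\[
-\Delta u\le\tfrac12\delta^2r^{-2}u+Cr^{-\delta-2}\quad\text{on }(0,\rho].
\]
Let $M=\max_{(0,\rho]}r^\delta u$. If the maximum is attained at $\rho$, then $M\le Ca/\rho$. At an interior maximum point we have $-\Delta u\ge-\Delta(Mr^{-\delta})=\delta^2Mr^{-\delta-2}$, so $M\le C$. Finally,
\[
\|u\|_p^p\le CM^p\rho^{N-\delta p}+u(\rho)^{p-2}a^2\le C(1+a^p\rho^{-p\ga_p}).\qedhere
\]
\end{proof}

\begin{proposition}\label{cpt}
Fix $a,b$ and let $(u_n,v_n)\in\Sigma_{R_n}(\nu_n)$. Assume that either
\[
{\rm(A)}\ \inf\nu_n>0,\qquad\text{or}\qquad{\rm(B)}\ \nu_n\text{ and }K(u_n,v_n)\text{ are bounded}.
\]
Then $\nu_n$, $\la_{1,n}$, $\la_{2,n}$, $u_n(0)$ and $v_n(0)$ are bounded. If also $R_n\to\infty$ (the value $R_n=\infty$ is allowed), then along a subsequence $\nu_n\to\nu$ and $(u_n,v_n)\to(u,v)\in\Sigma(\nu)$ in $X$ and in $C^2_{loc}$. The multipliers and $K$ converge as well.
\end{proposition}

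\begin{proof}
Put $w_n=u_n+v_n$.

\smallskip\emph{Step 1. Bounds on the parameters.}
In case (A), \eqref{poh} and Lemma \ref{inner} give $\rho^{-2}\le C(1+\rho^{-p\ga_p}+\rho^{-q\ga_q})$, so $\rho\ge c$. Hence the multipliers are bounded and
\begin{equation}\label{scale}
w_n\le Cr^{-\delta}\quad\text{for all }r>0.
\end{equation}
In case (B) the same conclusions follow from \eqref{poh}, \eqref{GN} and the radial estimate $u\le C\|\nabla u\|_2r^{-\delta}$. By \eqref{scale} and \eqref{low} there is a fixed $r_1\in(0,\rho]$ with $u_n(r_1),v_n(r_1)\ge c$. In case (A), the first inequality of Lemma \ref{inner} at $r_1$ now bounds $\nu_n$.

We may assume $\nu_n\to\nu$. With $\kappa=2-\delta(\max\{p,q\}-2)\in(0,2)$, \eqref{scale} gives
\begin{equation}\label{lot}
|\la_{1,n}|u_n+|\la_{2,n}|v_n+u_n^{p-1}+v_n^{q-1}\le Cr^{\kappa-2}w_n\quad\text{for }r\le1.
\end{equation}

\emph{Step 2. Blow-up produces a bubble.}
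Suppose that $w_n(0)\to\infty$, and let $\e_n=w_n(0)^{-1/\delta}$. Along a subsequence, $\e_n^\delta(u_n,v_n)(\e_n\cdot)$ converges in $C^1_{loc}$ to a nonnegative radial solution of
\[
-\Delta U=\tfrac{\al\nu}{2^*}U^{\al-1}V^\beta,\qquad-\Delta V=\tfrac{\beta\nu}{2^*}U^\al V^{\beta-1},
\]
with $U(0)+V(0)=1$ and $U+V\le Cr^{-\delta}$. If $\nu UV\equiv0$, then $U+V$ is harmonic, which is impossible. So $\nu,U,V>0$. As in \cite{QS}, the function $P=U/\sqrt\al-V/\sqrt\beta$ solves
\begin{equation}\label{P}
-\Delta P+\tfrac{\nu\sqrt{\al\beta}}{2^*}U^{\al-1}V^{\beta-1}P=0,
\end{equation}
so $P=0$ by the maximum principle. Thus $U+V$ is a regular radial solution of the critical Lane--Emden equation, that is, $U+V=(1+c'r^2)^{-\delta}$ with $c'>0$.

Let $\theta_n=-rw_n'/w_n$. Fix $A$ such that $2\delta c'r^2/(1+c'r^2)>\frac32\delta$ for $r\ge A$. Let $s_n\le r_1$ be maximal with $\theta_n\ge\frac32\delta$ on $[A\e_n,s_n]$. Then $s_n/\e_n\to\infty$. Since $r^{3\delta/2}w_n$ is nonincreasing on this interval,
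\[
c\le w_n(s_n)\le C\e_n^{\delta/2}s_n^{-3\delta/2}.
\]
It follows that $s_n\to0$, $\theta_n(s_n)=\frac32\delta$ and $s_n^\delta w_n(s_n)\to0$.

\smallskip\emph{Step 3. The bubble contradicts the Pohozaev identity.}
We use a sign argument familiar from the prescribed scalar curvature problem \cite{Li}. Let $(\hat u_n,\hat v_n)=(u_n,v_n)(s_n\cdot)/w_n(s_n)$. We have $-\Delta w_n+\rho^{-2}w_n\ge0$ in $B_{2\rho}$. Comparison with the Green function of this operator gives $w_n(r)\le C(s_n/r)^{N-2}w_n(s_n)$ for $r\le s_n$. Hence
\[
\hat u_n+\hat v_n\le C\max\{1,r^{2-N}\}.
\]
By \eqref{lot} and Step 2, $\Delta\hat u_n,\Delta\hat v_n\to0$ locally uniformly away from $0$. So, along a subsequence and in $C^1_{loc}(\R^N\setminus\{0\})$,
\[
\hat u_n\to A_1r^{2-N}+B_1,\qquad\hat v_n\to A_2r^{2-N}+B_2,\qquad A_i,B_i\ge0.
\]
The normalization and $\theta_n(s_n)=\frac32\delta$ give $A_1+A_2=\frac34$ and $B_1+B_2=\frac14$.

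Let $P_n=\hat u_n/\sqrt\al-\hat v_n/\sqrt\beta$. The computation leading to \eqref{P}, Kato's inequality and \eqref{lot} give $-\Delta|P_n|\le Cs_n^\kappa r^{\kappa-N}$ in $B_1$. The right side tends to $0$ in $L^1(B_1)$, and $P_n$ converges in $L^1(B_1)$. Thus $|\lim P_n|$ is subharmonic in $B_1$, hence bounded near $0$. This forces $A_1/\sqrt\al=A_2/\sqrt\beta$, so $A_1,A_2>0$. Consequently
\[
\frac{\mathcal H_n(s_n)}{s_n^{N-2}w_n(s_n)^2}\to-2\delta^2(A_1B_1+A_2B_2)<0.
\]
On the other hand, the bracket in \eqref{Hprime} is bounded below, so $\mathcal H_n(s_n)\ge-Cs_n^N$. Since $w_n(s_n)\ge c$, the above quotient is at least $-Cs_n^2\to0$. This contradiction shows that $w_n(0)$ is bounded.

\smallskip\emph{Step 4. Convergence.}
If $R_n\to\infty$, elliptic estimates give a subsequence converging in $C^2_{loc}$. By Lemmas \ref{basic}(1) and \ref{tight} it converges in $X$. So the limit has norms $a,b$, and it is positive by the maximum principle. The convergence of $K$ follows from
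\begin{equation}\label{neh}
K(u,v)=\int(uf_1+vf_2)-\la_1a^2-\la_2b^2.
\end{equation}
\end{proof}

By \eqref{neh} and Lemma \ref{basic}(1), condition (B) holds whenever $\nu_n$ is bounded and $(u_n,v_n)$ is bounded in $X$.

\section{Existence and nonexistence in all dimensions}\label{S3}

\subsection{A multiplicity criterion}

For $\nu'>0$ let $\cZ=\{(\nu,u,v):0\le\nu\le\nu',\ (u,v)\in\Sigma(\nu)\}\subset\R\times X$. By Proposition \ref{cpt}, $\cZ$ is closed and $K$ is continuous on $\cZ$. A subset of $\cZ$ is relatively compact as soon as it is bounded, or $K$ is bounded on it.

\begin{proposition}\label{two}
Suppose that $\cA\subset\cZ$ is compact, relatively open, and contains $(0,u_a,v_b)$. Then $\#\Sigma(\nu)\ge2$ for all $0<\nu\le\nu'$.
\end{proposition}

\begin{proof}
It suffices to treat $\nu=\nu'$.

\smallskip\emph{Step 1. A fixed point problem on balls.}
Fix $R<\infty$, and let $\mu_R$ be the first Dirichlet eigenvalue of $B_R$. Let $f\ge0$ be nonzero, continuous, radial and nonincreasing on $\overline{B_R}$. The norm $\|(-\Delta+\la)^{-1}f\|_2$, with Dirichlet conditions, decreases strictly from $\infty$ to $0$ as $\la$ runs over $(-\mu_R,\infty)$. Let $G_af=(-\Delta+\la)^{-1}f$ for the unique $\la$ at which this norm is $a$.

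The function $w=G_af$ is positive and radial. It is also nonincreasing. For $\la\le0$ this holds because $w$ is superharmonic. For $\la>0$, consider a maximal interval on which $w'>0$. There $r^{1-N}(r^{N-1}w')'=\la w-f$ is increasing, which is impossible as $r^{N-1}w'$ vanishes at both ends. Since $-\mu_R<\la\le\|f\|_2/a$, elliptic estimates show that $G_a$ is continuous in the sup norm and maps bounded sets to relatively compact sets.

Let $\mathcal K_R\subset X$ be the cone of pairs of nonincreasing functions vanishing outside $B_R$. On the set $\{(u,v)\in\mathcal K_R:\|u\|_2\ge a/2,\ \|v\|_2\ge b/2\}$ define
\[
T_\nu(u,v)=\big(G_af_1(u,v),\,G_bf_2(u,v)\big).
\]
Its fixed point set is $\Sigma_R(\nu)$. We use the fixed point index in $\mathcal K_R$ and its general homotopy invariance \cite[Section 11]{Am}.

\smallskip\emph{Step 2. The total index.}
By Proposition \ref{cpt}(A), the sets $\Sigma_R(\nu)$ with $\nu\ge\nu'$ are uniformly bounded, and they are empty for large $\nu$. So the total index of $T_{\nu'}$ is $0$.

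For $\nu=0$, replace $f_i$ by $\tau f_i+1-\tau$ with $\tau\in[0,1]$. The fixed points satisfy $\|\nabla u\|_2^2\le C+C\|\nabla u\|_2^{p\ga_p}$ and $-\Delta u\le C(1+u^{p-1})$, and likewise for $v$. So they are bounded in $H^1$, and then in $L^\infty$. For $\tau=0$ the map is constant. Hence the total index of $T_0$ is $1$.

\smallskip\emph{Step 3. Passing to $\R^N$.}
The compact set $\cA$ has positive distance from the closed set $\cZ\setminus\cA$. Choose $d>0$ smaller than this distance and than $\min\{a,b\}/2$. Let $\cO$ be the open $d$-neighbourhood of $\cA$ in $[0,\nu']\times X$, with slices $\cO_\nu$. Then $\overline\cO\cap\cZ=\cA\subset\cO$.

By \eqref{neh} and \eqref{GN}, $K$ is bounded on $\Sigma_R(0)$ uniformly in $R$. Proposition \ref{cpt}(B) therefore shows that, for large $R$, we have $\Sigma_R(0)\subset\cO_0$ and no $(\nu,u,v)\in\partial\cO$ satisfies $(u,v)\in\Sigma_R(\nu)$. So the index of $T_{\nu'}$ on $\cO_{\nu'}\cap\mathcal K_R$ is $1$. As the total index is $0$, the set $\Sigma_R(\nu')$ has a point in $\cO_{\nu'}$ and a point outside it. Letting $R\to\infty$, Proposition \ref{cpt}(A) gives one solution in $\cA$ and one in $\cZ\setminus\cA$, both with $\nu=\nu'$.
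\end{proof}

\subsection{The thresholds $\underline\nu$ and $\overline\nu$}

Fix $a$ and put $M=u_a(0)+1$.

\begin{lemma}\label{gap}
There is $\e_0>0$, independent of $b$ and $\nu\ge0$, such that no $(u,v)\in\Sigma(\nu)$ satisfies both $u(0)=M$ and $\nu v(0)^\beta\le\e_0$.
\end{lemma}

\begin{proof}
Otherwise there are solutions with $u_n(0)=M$ and $\nu_nv_n(0)^\beta\to0$. Since $\Delta u_n(0)\le0$, we have $0\le\la_{1,n}\le C$. A subsequence of $u_n$ converges in $C^1_{loc}$ to a radial solution $u\ge0$ of $-\Delta u+\la u=\om_1u^{p-1}$, with $\max u=u(0)=M$ and $a':=\|u\|_2\le a$. Then $u\in H^2$ and $u>0$, so $u=u_{a'}$. This gives $u(0)\le u_a(0)<M$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
(1) By Proposition \ref{cpt}(A), $\overline\nu$ is finite, and it is attained if it is positive. Let $t_0$ be a maximum point of $g$; clearly $g(t_0)>0$. By \eqref{poh} and \eqref{neh}, every $(u,v)\in\Sigma(\nu)$ satisfies
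\[
K=\ga_p\om_1\|u\|_p^p+\ga_q\om_2\|v\|_q^q+\nu\int u^\al v^\beta.
\]
Since $\|\nabla u\|_2^2<K$, \eqref{GN} gives $g(\sqrt K)<\nu\mathcal S_{\al,\beta}^{-2^*/2}$. So no solution with $0\le\nu\le\nu_0$ has $K=t_0^2$. By Proposition \ref{cpt}(B), the same is true for $0\le\nu\le\nu'$ with some $\nu'>\nu_0$. For $\nu=0$ we have $g(\sqrt K)<0$, hence $K<t_0^2$, because $t^{2^*-2}g(t)$ is increasing. Now apply Proposition \ref{two} with $\cA=\{K<t_0^2\}$.

(2) Given $\nu'>0$, define $m$ by $\nu'm^\beta=\e_0$, and let $\cA=\{u(0)<M,\ v(0)<m\}\subset\cZ$. If a point of $\cZ$ has $u(0)\le M$ and $v(0)=m$, then $-\Delta v\le C$. Thus $v\ge m-Cr^2$, which is impossible for small $b$. Together with Lemma \ref{gap}, this shows that $\cA$ is closed for small $b$. It is also bounded and relatively open, and it contains $(0,u_a,v_b)$ for small $b$. Proposition \ref{two} gives $\underline\nu\ge\nu'$.
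\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
All constants below are independent of $b\in(0,a]$ and of $\nu$.

\smallskip\emph{The lower bound.}
Let $(u,v)\in\Sigma(\nu)$ with $u(0)\le M$. We claim that $v(0)\le Cb$. By \eqref{low}, $u(r_1)\ge c$ for a fixed $r_1>0$, and $v(r_1)\le Cb$. As $\beta<2$, Lemma \ref{basic}(2) for $v$ at $r_1$ gives $\nu b^{\beta-2}\le C(\la_2+1)$. So there is $C_1$ such that on $\{v\ge C_1b\}$
\[
\tfrac{\beta\nu}{2^*}u^\al v^{\beta-2}\le\la_2+1,\qquad\text{and hence}\qquad-\Delta v\le\om_2v^{q-1}+v.
\]
If $m:=v(0)\ge2C_1b$, it follows that $v\ge m/2$ on a ball of radius $c(1+m^{q-2})^{-1/2}$. Thus $b^2\ge cm^2(1+m^{q-2})^{-N/2}$. Since $q\ga_q<2$, this gives first $m\le C$ and then $m\le Cb$, proving the claim.

Take $\nu'=cb^{-\beta}$ with $c$ small. By the claim and Lemma \ref{gap}, the set $\cA=\{u(0)<M\}\subset\cZ$ is bounded and closed. Proposition \ref{two} gives $\underline\nu\ge\nu'$.

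\smallskip\emph{The upper bound.}
Let $(u,v)\in\Sigma(\nu)$ with $\nu b^\beta\ge1$, and put $L=1+\|u\|_p^p+\|v\|_q^q$. By \eqref{poh}, $\la_1\le CL$ and $\la_2\le CLb^{-2}$. Lemma \ref{basic}(2) gives
\[
\nu^2u^{2(2^*-2)}=(\nu u^{\al-2}v^\beta)^{2-\beta}(\nu u^\al v^{\beta-2})^\beta\le Cb^{-2\beta}(L+r^{-2})^2,
\]
that is,
\begin{equation}\label{up}
\nu b^\beta u^{2^*-2}\le C(L+r^{-2}).
\end{equation}
Hence $u\le Cr^{-\delta}$ for $r\le L^{-1/2}$. Using Lemma \ref{basic}(1) for larger $r$, we get $\|u\|_p^p\le CL^{p\ga_p/2}$. Next, $\rho\ge cbL^{-1/2}$ and $\nu\ge a^{-\beta}$, so Lemma \ref{inner} gives
\[
\|v\|_q^q\le C(1+b^q\rho^{-q\ga_q})\le CL^{q\ga_q/2}.
\]
Since $p\ga_p,q\ga_q<2$, we conclude that $L\le C$. Then $u\le Cr^{-\delta}$ on a fixed ball, and \eqref{low} gives $u(r_1)\ge c$ for a fixed $r_1$. Evaluating \eqref{up} at $r_1$ yields $\nu b^\beta\le C$.
\end{proof}

\section{The exact threshold for $N=3$}\label{S4}

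In this section $N=3$ and $2\le\al,\beta\le4$. A positive superharmonic function on $\R^3$ is bounded below by $c/|x|$ at infinity, so it is not in $L^2$. Hence every positive solution has $\la_1,\la_2>0$.

For $(u,v)\in\Sigma(\nu)$ with $\nu\ge0$, we write the first equation as $-\Delta u+\la_1u=\cV(r,u)u$, where
\begin{equation}\label{V}
\cV(r,s)=\sum_{j=1}^2\chi_j(r)s^{t_j},\qquad\chi_1=\om_1,\quad t_1=p-2,\quad\chi_2=\tfrac{\al\nu}6v^\beta,\quad t_2=\al-2.
\end{equation}
The $\chi_j$ are nonnegative and nonincreasing, and $0\le t_j\le2$. The second equation has the same structure, so we argue only for the first component.

\subsection{A functional inequality}

\begin{lemma}\label{logc}
Let $(u,v)\in\Sigma(\nu)$, $z=-u'/u$ and $y=z-1/r$. Then
\begin{equation}\label{yp}
y'\ge\sum_j\frac{t_j}{2+t_j}\chi_ju^{t_j}.
\end{equation}
Moreover $z\le\sqrt{\la_1}+1/r$, $z(\infty)=\sqrt{\la_1}$, and $c\min\{1,r\}\le z\le C\min\{1,r\}$ with constants depending on $u$.
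\end{lemma}

\begin{proof}
Let $\phi=ru$ and $\Omega_j=\chi_jr^{-t_j}$. Then $y=-\phi'/\phi$ and $\phi''=(\la_1-\sum_j\Omega_j\phi^{t_j})\phi$. Since $\Omega_j'\le0$, the function
\[
E=\phi'^2-\la_1\phi^2+\sum_j\tfrac2{2+t_j}\Omega_j\phi^{2+t_j}
\]
is nonincreasing. It is integrable at infinity, so $E\ge0$. Now \eqref{yp} follows from
\[
y'=y^2-\la_1+\cV(r,u)=E\phi^{-2}+\sum_j\tfrac{t_j}{2+t_j}\Omega_j\phi^{t_j}.
\]
As $\cV(r,u)\to0$, this equation shows that the increasing function $y$ has a finite limit whose square is $\la_1$. The limit is $+\sqrt{\la_1}$ because $\phi\in L^2$. Finally, $z>0$ on $(0,\infty)$ by Lemma \ref{tight}. Also $3z'(0)=\cV(0,u(0))-\la_1>0$, because $\la_1\int u^2<\int\cV u^2$.
\end{proof}

\begin{lemma}\label{key}
Let $(\bar u,\bar v)\in\Sigma(\bar\nu)$, and let $\bar\cV$ be the associated function \eqref{V}. Let $u\in C^2(\R^3)$ be positive, radial and nonincreasing, and suppose that $h=\log(\bar u/u)$ is nonincreasing. If $R<\infty$ and $\int_{B_R}u^2\le\int_{B_R}\bar u^2$, then
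\begin{equation}\label{G}
\int_{B_R}u^2\big(\bar\cV(r,u)-\bar\cV(r,\bar u)\big)\le\int_{B_R}u^2|\nabla h|^2.
\end{equation}
\end{lemma}

\begin{proof}
Divide \eqref{G} by $\int_{B_R}u^2$. Multiplying $u$ by a constant larger than $1$ then increases the left side and leaves the right side unchanged. So we may assume that $u$ and $\bar u$ have the same mass on $B_R$. Let $\phi=r\bar u$, $\Omega_j$ and $y$ be the functions of Lemma \ref{logc} for $\bar u$. Put $\bar z=-\bar u'/\bar u$ and $z=-u'/u\ge0$.

\smallskip\emph{Step 1. Transport.}
Define $S:[0,R]\to[0,R]$ by $\int_{B_{S(r)}}\bar u^2=\int_{B_r}u^2$. Then $S(R)=R$ and $ru(r)=\phi(S)\sqrt{S'}$. Also $S(r)\le r$, because $h$ is nonincreasing. For $0<\sigma\le r$ put
\[
\kappa_j(r,\sigma)=\tfrac{t_j}2\Omega_j(r)\phi(\sigma)^{t_j},\qquad\xi(r)=\sum_j\int_{S(r)}^r\kappa_j(r,\sigma)\,d\sigma.
\]
Then $\xi(R)=0$ and $\xi=O(r)$ at $0$. Since $\Omega_j'\le-t_j\Omega_j/r$,
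\[
\xi'\le\sum_j\Big[\kappa_j(r,r)-\kappa_j(r,S)S'-\frac{t_j}r\int_S^r\kappa_j\,d\sigma\Big].
\]
For $0\le t\le2$ we have $(S')^{t/2}\le1-\frac t2+\frac t2S'$. Using this and $(\phi^t)'=-ty\phi^t$, we find
\begin{align*}
\bar\cV(r,u)-\bar\cV(r,\bar u)
&\le\sum_j\Big[\big(1-\tfrac{t_j}2\big)\Omega_j(r)\big(\phi(S)^{t_j}-\phi(r)^{t_j}\big)+\kappa_j(r,S)S'-\kappa_j(r,r)\Big]\\
&\le\mathcal M-\xi'-\frac2r\xi,
\end{align*}
where
\[
\mathcal M(r)=\sum_j(2-t_j)\int_{S(r)}^r\kappa_j(r,\sigma)\Big(y(\sigma)+\frac1r\Big)d\sigma.
\]
Multiply by $u^2$ and integrate by parts over $B_R$. The left side of \eqref{G} is then at most $\int_{B_R}u^2(\mathcal M-2z\xi)$. Now $|\nabla h|^2=(\bar z-z)^2$, and
\[
\min_{z\ge0}\big[(\bar z-z)^2+2z\xi\big]=\bar z^2-(\bar z-\xi)_+^2.
\]
So it remains to prove
\begin{equation}\label{pt}
\mathcal M\le\bar z^2-(\bar z-\xi)_+^2.
\end{equation}

\emph{Step 2. Proof of \eqref{pt}.}
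Fix $r$, and write $\bar z=\bar z(r)$ and $\kappa_j=\kappa_j(r,\cdot)$. Let $\eta(\sigma)=y(\sigma)+1/r$, so that $\eta(r)=\bar z$. By \eqref{yp} and $\Omega_j(\sigma)\ge\Omega_j(r)$,
\begin{equation}\label{etap}
2\eta'\ge\sum_j\frac4{2+t_j}\kappa_j\ge\sum_j(2-t_j)\kappa_j\ge0\quad\text{on }(0,r].
\end{equation}
For $0<s\le r$ define
\[
Y(s)=\Big(\bar z-\sum_j\int_s^r\kappa_j\Big)_+,\qquad\Theta(s)=\bar z^2-Y(s)^2-\sum_j(2-t_j)\int_s^r\kappa_j\eta.
\]
Then $\Theta(r)=0$, and \eqref{pt} says that $\Theta(S(r))\ge0$. We distinguish two cases.

If $Y(s)\le\eta(s)$, then $\eta\ge0$ on $[s,r]$, and \eqref{etap} gives
\[
\Theta(s)\ge\bar z^2-Y(s)^2-\int_s^r2\eta\eta'=\eta(s)^2-Y(s)^2\ge0.
\]
If $Y(s)>\eta(s)$, then
\[
\Theta'(s)=\sum_j\kappa_j(s)\big[(2-t_j)\eta(s)-2Y(s)\big]\le0.
\]
Thus $\Theta'\le0$ wherever $\Theta<0$. Since $\Theta(r)=0$, it follows that $\Theta\ge0$ on $(0,r]$.
\end{proof}

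\subsection{The comparison principle}

\begin{proposition}\label{comp}
Let $(\bar u,\bar v)\in\Sigma(\bar\nu)$ have norms $\bar a,\bar b$, and let $(u,v)\in\Sigma(\nu)$ have norms $a\le\bar a$, $b\le\bar b$, where $0\le\nu<\bar\nu$. If $(u,v)\preceq(\bar u,\bar v)$, then $h=\log(\bar u/u)$ satisfies
\begin{equation}\label{strict}
h'<0\ \text{ on }(0,\infty),\qquad h''(0)<0,\qquad\la_1<\bar\la_1.
\end{equation}
The same holds for $k=\log(\bar v/v)$ and $\la_2$.
\end{proposition}

\begin{proof}
\emph{Step 1. The difference of the potentials.}
The functions $h,k$ are nonincreasing and the total masses are ordered. Hence $h(0),k(0)\ge0$, and for all $R$
\begin{equation}\label{maj}
\int_{B_R}(\bar u^2-u^2)\ge0,\qquad\int_{B_R}(\bar v^2-v^2)\ge0.
\end{equation}
Write $\bar\cV(r,\bar u)-\cV(r,u)=D_1+D_2$, where
\[
D_1=\bar\cV(r,\bar u)-\bar\cV(r,u)=\sum_j\bar\chi_j\bar u^{t_j}(1-e^{-t_jh}),\qquad
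D_2=\tfrac\al6u^{\al-2}\bar v^\beta(\bar\nu-\nu e^{-\beta k}).
\]
Both functions are bounded. The function $D_1$ has the sign of $h$, and it is nonincreasing on the initial interval $\{h\ge0\}$. The set $\{D_2>0\}$ is a nonempty initial interval, on which $D_2$ is strictly decreasing.

Since $\beta\ge2$, we have $\bar v^\beta-v^\beta\ge\frac\beta2v^{\beta-2}(\bar v^2-v^2)$, and the weight $u^\al v^{\beta-2}$ is nonincreasing. So \eqref{maj} gives $\int_{B_R}u^\al(\bar v^\beta-v^\beta)\ge0$, whence $\int_{B_R}u^2D_2>0$. Let $\langle\cdot\rangle_R$ denote the mean over $B_R$ with weight $u^2$. We have shown that
\begin{equation}\label{mean}
\langle D_2\rangle_R>D_2(R)_+\qquad\text{for }0<R\le\infty,
\end{equation}
where $D_2(\infty)=0$.

\smallskip\emph{Step 2. The multipliers.}
Let $\Lambda=\bar\la_1-\la_1$. The two equations give
\begin{equation}\label{heq}
u^{-2}\operatorname{div}(u^2\nabla h)+|\nabla h|^2=\Lambda-D_1-D_2.
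\end{equation}
Suppose that $R=\infty$, or that $0<R<\infty$ and $h'(R)=0$. Multiply \eqref{heq} by $u^2$ and integrate over $B_R$. There is no boundary term; for $R=\infty$ this holds because $h'$ is bounded and $r^2u^2\to0$. Thus
\begin{equation}\label{Lam}
\Lambda=\langle|\nabla h|^2+D_1\rangle_R+\langle D_2\rangle_R.
\end{equation}
The first mean is nonnegative by Lemma \ref{key} and \eqref{maj}; for $R=\infty$ we pass to the limit. By \eqref{mean}, $\Lambda>D_2(R)_+$. Taking $R=\infty$ gives $\la_1<\bar\la_1$.

\smallskip\emph{Step 3. No touching.}
Suppose that $h'(R)=0$ with $0<R<\infty$. Since $h'\le0$, also $h''(R)=0$, so \eqref{heq} gives $\Lambda=D_1(R)+D_2(R)$. By Step 2, $D_1(R)>0$. Hence $D_1\ge D_1(R)$ on $B_R$. But then \eqref{Lam} and \eqref{mean} give $\Lambda>D_1(R)+D_2(R)$, a contradiction.

Finally, testing each equation with the other solution gives $\Lambda\int u\bar u=\int u\bar u(D_1+D_2)$. For $r>0$ we have $D_1\le D_1(0)$ and $D_2<D_2(0)$. Therefore $3h''(0)=\Lambda-D_1(0)-D_2(0)<0$.
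\end{proof}

\begin{lemma}\label{open}
In the setting of Proposition \ref{comp}, let $(u,v)\preceq(\bar u,\bar v)$. Let $(u_n,v_n)\in\Sigma(\nu_n)$, with arbitrary masses, converge to $(u,v)$ in $C^2_{loc}$, with $\la_{i,n}\to\la_i$. Then $(u_n,v_n)\preceq(\bar u,\bar v)$ for large $n$.
\end{lemma}

\begin{proof}
Let $h_n=\log(\bar u/u_n)$, so that $h_n'=z_n-\bar z$. By Lemma \ref{logc} and $\la_1<\bar\la_1$, there is $L$ such that $z_n\le\sqrt{\la_{1,n}}+1/r<\bar z$ for $r\ge L$ and large $n$. On $(0,L]$ we have $h_n'/r\to h'/r$ uniformly, and $h'/r\le-c<0$ by \eqref{strict}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
\emph{Step 1. Symmetry.}
We use \cite[Theorem 1]{BS}. It concerns positive classical solutions, vanishing at infinity, of $\Delta u+g_1(u,v)=0$, $\Delta v+g_2(u,v)=0$. Its hypotheses are that $g_i\in C^1([0,\infty)^2)$, that $\partial_vg_1,\partial_ug_2\ge0$, and that the Jacobian matrix at the origin has negative diagonal entries and positive determinant. Its conclusion is that each component is radial and strictly decreasing about some point.

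These hypotheses hold for \eqref{main} because $\al,\beta\ge2$, $\nu>0$ and $\la_1,\la_2>0$. The first equation shows that $v$ is radial about the centre of $u$, so the two centres coincide. Thus every positive solution is a translate of an element of $\Sigma(\nu)$. Put $\nu^*=\overline\nu(a,b)$. By Theorem \ref{thm2}(1), $\nu^*\in(0,\infty)$, and statements (2) and (3) hold.

It remains to prove the following claim. \emph{If $(\bar u,\bar v)\in\Sigma(\bar\nu)$ has norms $\bar a\ge a$ and $\bar b\ge b$, then $\underline\nu(a,b)\ge\bar\nu$.} Taking $\bar\nu=\nu^*(\bar a,\bar b)$, the claim gives both (1) and the monotonicity of $\nu^*$.

\smallskip\emph{Step 2. The decoupled solution lies below $(\bar u,\bar v)$.}
Let $J$ be the set of $\tau\in(0,1]$ such that $(u_{\tau a},v_{\tau b})\preceq(\bar u,\bar v)$. By scaling and Lemma \ref{logc}, for small $\tau$,
\[
-u_{\tau a}'/u_{\tau a}\le C\sqrt{\la(\tau a)}\,\min\{1,r\}\le-\bar u'/\bar u,
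\]
and likewise for the second component. So $J\neq\emptyset$. The set $J$ is closed in $(0,1]$, and it is open by Lemma \ref{open}. Hence $1\in J$.

\smallskip\emph{Step 3. Conclusion.}
Let $0<\nu'<\bar\nu$ and
\[
\cA=\{(\nu,u,v)\in\cZ:(u,v)\preceq(\bar u,\bar v)\}.
\]
This set is closed. It is bounded, since $u(0)\le\bar u(0)$ and $v(0)\le\bar v(0)$ on it. It is therefore compact. It is relatively open by Proposition \ref{cpt} and Lemma \ref{open}, and it contains $(0,u_a,v_b)$ by Step 2. Proposition \ref{two} gives $\#\Sigma(\nu)\ge2$ for $0<\nu\le\nu'$. Since $\nu'<\bar\nu$ is arbitrary, the claim follows.
\end{proof}

\end{document}
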